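\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{fact}{Fact}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\QZ{{\mathcal{QZ}}}
\def\SL{\mathrm{SL}_2({\mathbb F}_5)}
\def\Alt{{\mathfrak A}_5}
\def\Bii{\mathrm{B_{ii}}}
\def\Bvi{\mathrm{B_{vi}}}
\def\Hii{\mathrm{H_{ii}}}
\def\Hiii{\mathrm{H_{iii}}}

\begin{document}

\title{\Large Monoids in the local fundamental groups of the complement of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
\noindent
For every hypersurface germ, the local fundamental group of the complement has a finite positive homogeneous presentation on suitable Zariski-van Kampen generators, in whose monoid {\it every element divides a power of the Coxeter element} (Theorem 1). {\it Fundamental elements exist for every weighted homogeneous hypersurface} (Theorem 2). For a plane curve they exist if and only if it is topologically weighted homogeneous (Theorem 3). For the three Sekiguchi divisors left open by Saito and Ishibe, we determine the groups (Theorem 4) and all fundamental elements (Theorem 5). None of their three monoids is cancellative, and in one case no finite set of further relations can repair this (Theorem 6).
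\end{abstract}

\section{Introduction}

Let $D$ be a hypersurface germ in $(\C^n,0)$, and let $G$ be the local fundamental group of its complement. The Zariski-van Kampen method provides generators $a_1,\dots,a_d$ of $G$. Their product $C$ is called the {\it Coxeter element}, and the monoid they generate is denoted by $G^+$. For the discriminant of a finite reflection group one obtains an Artin monoid. Its {\it fundamental element} serves as a universal denominator for $G$, and is the key to the word and conjugacy problems (\cite{BS}).

Saito and Ishibe \cite{SI}\footnote{Numbering and lists of relations are those of the version arXiv:0911.3305.} considered the 17 weighted homogeneous free divisors in $\C^3$ of Sekiguchi \cite{Se}. For each type $X$ they presented the group $G_X$ by positive homogeneous relations, and proved that the monoid $M_X$ with these relations has a fundamental element (\cite[Theorem 3]{SI}). They asked whether, for every indecomposable free divisor, $G$ has a positive homogeneous presentation on suitable Zariski-van Kampen generators, with a power of $C$ as a fundamental element (\cite[Question 2]{SI}). They also asked whether the set of fundamental elements is finitely generated (\cite[Question 1]{SI}), and whether $M_X$ is cancellative for $X=\Bvi,\Hii,\Hiii$, as it is for the other 14 types.

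Ishibe went on to analyze the type $\Bii$, and found that its set of fundamental elements is not finitely generated (\cite[Remark 5.9]{I1}, see also \cite{I2}). Positive homogeneous presentations are also known for torus links (Picantin \cite{P}), for complexified real line arrangements (Yoshinaga \cite{Y}) and for complex braid groups (Bessis \cite{Be}). The argument of Bessis applies to any weighted homogeneous polynomial which is monic in one variable, since a power of $C$ is then central.

In the present paper we remove freeness and monicity, and find out what survives without weighted homogeneity. The contents are as follows.

In \S3 we show that {\it for every germ $D$ and every pencil, $G$ has a finite positive homogeneous presentation on suitable Zariski-van Kampen generators, such that each element of the monoid divides a power of $C$ from both sides} (Theorem 1). So the first half of Question 2 holds with no hypothesis on $D$, and $C$ is a universal denominator even when $G$ has no center.

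In \S4 we show that {\it a fundamental element exists for every weighted homogeneous hypersurface}, in any dimension (Theorem 2). It is read off from a vertex of a Newton polytope. The hypothesis cannot be dropped: {\it a plane curve admits a fundamental element if and only if it is topologically equivalent to a weighted homogeneous curve} (Theorem 3). Plane curves are free divisors, so the second half of Question 2 has a negative answer. Even for a weighted homogeneous curve, it can happen that no power of any Coxeter element is fundamental.

In \S\S5--7 we treat the three open types. We prove that $G_{\Bvi}\simeq G_{\Hiii}\simeq\Z\times\SL$, and that $G_{\Hii}$ contains $\Z^5$ with index 360 (Theorem 4). We list all fundamental elements of $G_X^+$. They form a semigroup with ten generators for $\Bvi,\Hiii$ and with four generators for $\Hii$ (Theorem 5). Finally, {\it none of $M_{\Bvi},M_{\Hii},M_{\Hiii}$ is cancellative, and $G^+_{\Hii}$ is not finitely presented, whichever Zariski-van Kampen generators are chosen in the pencil} (Theorem 6). Thus cancellativity cannot be added to the conclusion of Theorem 1.

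Theorems 1 and 2 concern suitable generator systems, not all of them. For $n\ge3$ we do not characterize the germs which admit a fundamental element.

\section{Zariski-van Kampen monoids}

Let $D=\{f=0\}$ be a reduced hypersurface germ in $(\C^n,0)$, $n\ge2$. A {\it pencil} is the family of lines $x=\mathrm{const}$ for local coordinates $(x,z)\in\C^{n-1}\times\C$ in which $f$ is a unit times a Weierstrass polynomial in $z$, of degree $d$, say. It is {\it generic} if $d$ is the multiplicity of $D$. Near the origin, a general member meets $D$ in $d$ points. Join them to a base point by disjoint arcs in that member. The resulting meridians $a_1,\dots,a_d$, ordered so that $C=a_1\cdots a_d$ encircles all $d$ points, form a {\it Zariski-van Kampen system}. They generate the finitely presented group $G$. Up to simultaneous conjugation, the systems of one pencil form one orbit of the braid group. The winding number of $f$ gives the {\it length} $l:G\to\Z$, with $l(a_i)=1$.

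We use the terminology of \cite{SI}. A presentation of $G$ on the $a_i$ is {\it positive homogeneous} if each relation equates two positive words of the same length. The monoid $M$ with the same presentation maps onto $G^+$. In $M$ or in $G^+$, an element $U$ {\it divides} $UV$ from the left and $VU$ from the right. An element $\Delta$ is {\it quasi-central} if there is a permutation $\sigma$ of the generators with $a_i\Delta=\Delta\sigma(a_i)$ for all $i$. It is {\it fundamental} if there are such a permutation and elements $\Delta_i$ of the monoid with
\[
\Delta=a_i\Delta_i=\Delta_i\,\sigma(a_i)\qquad(1\le i\le d).
\]
These elements form sets $\QZ\supset\F$. A quasi-central element has a central power. If $M$ is cancellative and any two elements have common multiples on both sides, for instance if $M$ is cancellative and $\F(M)\ne\emptyset$, then $M\simeq G^+$ by Ore's theorem (\cite[Lemma 7.2]{SI}).

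\begin{fact}
Let $\Delta\in G^+$ be central, and suppose that each generator occurs in some positive word for $\Delta$. Then $\Delta\in\F(G^+)$.
\end{fact}
\begin{proof}
If $\Delta=Ua_iV$, then by conjugation $\Delta=a_i\cdot VU=VU\cdot a_i$.
\end{proof}

\section{Positive homogeneous presentation for any germ}

\begin{theorem}
For every reduced hypersurface germ and every pencil, there are a Zariski-van Kampen system in that pencil and a finite positive homogeneous presentation of $G$ on it, such that every element of the associated monoid $M$ divides a power of $C$ from the left and from the right. In particular,
\[
G=\bigcup_{m\ge0}G^+C^{-m}=\bigcup_{m\ge0}C^{-m}G^+.
\]
\end{theorem}

The proof uses the classical decomposition of the complement of a plane curve by Puiseux tubes (see \cite{EN}). Each piece has its own central element, and we show that these elements divide powers of each other. For the idea of obtaining common multiples from a dominating element which need not be quasi-central, compare Dehornoy \cite{D2}.

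\begin{proof}
{\it Step 1. The tubes.} Restrict the pencil to a line through $0\in\C^{n-1}$ which is not contained in the bifurcation set. After a ramified base change, with parameter $t$, the roots of the Weierstrass polynomial are distinct holomorphic functions $z_1(t),\dots,z_d(t)$ vanishing at $0$. Choose $K\ge2$ such that they are distinct modulo $t^K$.

A {\it vertex of level} $k$, where $1\le k\le K$, is a pair $v=(p,k)$ such that $p$ is a polynomial of degree $<k$ congruent to some $z_i$ modulo $t^k$. Its {\it children} are the vertices $w=(p+c_wt^k,k+1)$. We get a tree with root $(0,1)$ and with $d$ leaves. Put $\zeta_v=(z-p(t))/t^k$, so that
\begin{equation}\label{zeta}
\zeta_v=c_w+t\,\zeta_w
\end{equation}
for a child $w$ of $v$. Take $R$ larger than the absolute values of all Taylor coefficients of the $z_i$ of order $\le K$, and put $N_v=\{|t|=\eta,\ |\zeta_v|\le R\}$.

Let $\eta>0$ be small. By \eqref{zeta}, the tubes $N_w=\{|t|=\eta,\ |\zeta_v-c_w|\le\eta R\}$ of the children of $v$ are disjoint and lie in the interior of $N_v$. The tube of each leaf contains exactly one root $z_i$, in its interior. If $v$ is not a leaf, let $Y_v$ be $N_v$ minus the interiors of the tubes of its children. Then $Y_v$ maps into the complement of $D$. In the coordinates $(t,\zeta_v)$ it is the product of a circle and a disc with holes.

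\smallskip
{\it Step 2. The generators.} In the fiber $t=\eta$, let $o_v$ be the point $\zeta_v=R$. Join $o_v$ to the points $o_w$ of its children by disjoint arcs in the disc with holes. Take the point of the root as base point, and transport loops at $o_v$ along these arcs. Let $C_v\in G$ be the class of the circle $|\zeta_v|=R$ in the fiber. For a non-leaf $v$, it is the product of the $C_w$ of the children in a suitable order. The classes $C_v$ of the leaves form a Zariski-van Kampen system $a_1,\dots,a_d$. Each $C_v$ is a subword of $C=a_1\cdots a_d$, and the root gives $C$ itself.

Let $h_v\in G$ be the class of the loop $|t|=\eta$, $\zeta_v=R$. Since $Y_v$ is a product, $h_v$ commutes with $C_w$ for every child $w$ of $v$. By \eqref{zeta}, the loop $h_w$ is $\zeta_v=c_w+Rt$, so $h_w=h_vC_w$. In the same way, for the root, $h_v$ is the product of $C$ and the loop $z=\eta R$. The latter bounds the disc $|t|\le\eta$, $z=\eta R$, which misses $D$. Hence
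\[
h_v=C_{v_1}C_{v_2}\cdots C_{v_k},
\]
where $v_1,\dots,v_k=v$ is the path from the root to $v$. From now on $h_v$ denotes this positive word.

For a child $w$ of $v$, write $h_v=U\,C_wV$, where $V$ is the product of the $C_{w'}$ over the children $w'$ following $w$. Put $r_w=VU$. As $h_v$ commutes with $C_w$ and $V$, the positive homogeneous relations
\begin{equation}\label{rel}
h_v=C_w\,r_w=r_w\,C_w
\end{equation}
hold in $G$. Let $M_0$ and $G_0$ be the monoid and the group presented by the relations \eqref{rel}, for all edges of the tree.

\smallskip
{\it Step 3. Divisibility in $M_0$.} Write $|$ for division from the left. By \eqref{rel}, the elements $h_v,C_w,r_w$ commute with each other in $M_0$. So $h_w^m=h_v^mC_w^m$ and $h_w^mr_w^m=h_v^{2m}$. Going down from the root, we get
\[
C^m\ \big|\ h_v^m\ \big|\ C^{2^Km}\qquad\text{for all $v$ and $m$.}
\]
Suppose that $U\,|\,C^m$, and let $a_i=C_w$ for a leaf $w$ with parent $v$. Then
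\[
a_iU\ \big|\ a_ih_v^m=h_v^ma_i\ \big|\ h_v^{m+1}\ \big|\ C^{2^K(m+1)}.
\]
By induction on the length, every element of $M_0$ divides a power of $C$ from the left. The argument for division from the right is symmetric.

\smallskip
{\it Step 4. The remaining relations.} By Step 3, for positive words $U,V$ there are positive words $U',V'$ with $V^{-1}U=U'V'^{-1}$ in $G_0$. So every element of $G_0$ has the form $UV^{-1}$ with $U,V$ positive. Take finitely many relators defining $G$, write each of them in this form in $G_0$, and add the relation $U=V$ to \eqref{rel}. It is homogeneous, since a relator has length $0$. We obtain a presentation of $G$ whose monoid is a quotient of $M_0$, as required. Finally, if $VW=C^m$, then $UV^{-1}=UWC^{-m}$. This and its symmetric version give the last assertion.
\end{proof}

\section{Existence of fundamental elements}

\begin{theorem}
Let $f\in\C[x_1,\dots,x_n]$ be reduced and weighted homogeneous, with positive integer weights $w_1,\dots,w_n$. Let $f_d$ be its homogeneous part of lowest ordinary degree $d$, and let $\alpha$ be a vertex of the Newton polytope of $f_d$. Then there is a Zariski-van Kampen system in a generic pencil with the following property. Cut the word $C$ into consecutive subwords $\lambda_1,\dots,\lambda_n$ of lengths $\alpha_1,\dots,\alpha_n$. Then
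\[
\Delta=\lambda_1^{w_1}\lambda_2^{w_2}\cdots\lambda_n^{w_n}
\]
is central in $G$, and $\Delta\in\F(M)$ for some finite positive homogeneous presentation of $G$ on this system.
\end{theorem}

When $x^\alpha$ is a power of one variable, $\Delta$ is a power of $C$; this is the situation of \cite{Be} and \cite{SI}. Dominant monomials are used in \cite[\S2]{Be} to bound the number of generators, and the last paragraph of the proof is the argument of \cite[\S3]{Be}.

\begin{proof}
Put $Q=\{x: 1\le|x_i|\le6n+3\text{ for all }i\}$, and let $cx^\alpha$ be the term of $f$ with exponent $\alpha$. Choose $\omega\in\mathbb R^n$ with $\omega\cdot\alpha>\omega\cdot\beta$ for all other exponents $\beta$ of $f_d$. Substituting $s^{\omega_i}x_i$ for $x_i$, with $s$ large, we get $|f_d-cx^\alpha|<|cx^\alpha|$ on $Q$. In particular $f_d(1,\dots,1)\ne0$, so the lines of direction $(1,\dots,1)$ form a generic pencil. For small $\eta>0$ we have
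\begin{equation}\label{dom}
|f-cx^\alpha|<|cx^\alpha|\qquad\text{on }\eta Q.
\end{equation}

Consider the member $\ell(t)=\eta\,(t-\tau_1,\dots,t-\tau_n)$ of the pencil, where $\tau_i$ is a general number close to $3i$. Let $P$ be the disc $|t|\le3n+2$ minus the open discs $B_i=\{|t-\tau_i|<1\}$. Then $\ell(P)\subset\eta Q$. By \eqref{dom} and Rouch\'e's theorem, $B_i$ contains exactly $\alpha_i$ zeros of $f\circ\ell$. This accounts for all $d$ points of $\ell\cap D$ near the origin. Join a base point to the circles $\partial B_1,\dots,\partial B_n$, in this order, by disjoint arcs in $P$, and continue inside each $B_i$ to the zeros. We get a Zariski-van Kampen system in which $\lambda_i$ is the loop in $P$ around $B_i$.

The set $\eta Q$ misses $D$, and $\lambda_1,\dots,\lambda_n$ form the standard basis of $\pi_1(\eta Q)=\Z^n$. The orbit of the base point under the weighted circle action lies in $\eta Q$, and its class is $(w_1,\dots,w_n)$. So it represents $\Delta$. An orbit of a circle action is central in the fundamental group, and $G=\pi_1(\C^n\setminus D)$ by weighted homogeneity. Hence $\Delta$ is central.

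Every generator occurs in $\Delta$. By the Fact in \S2, there are relations $\Delta=a_i\Delta_i=\Delta_ia_i$ in $G$ with positive words $\Delta_i$. Add them to a finite presentation of $G$. They imply that $\Delta$ is central and that $a_i^{-1}=\Delta_i\Delta^{-1}$. So each of the other relations can be rewritten as $U=\Delta^k$ with $U$ positive, and this relation is homogeneous.
\end{proof}

We next show that weighted homogeneity is the right hypothesis in dimension two. Recall that every reduced plane curve is a free divisor.

\begin{theorem}
{\rm i)} A reduced plane curve germ has a Zariski-van Kampen system with $\F(G^+)\ne\emptyset$ if and only if it is topologically equivalent to a weighted homogeneous curve. For every other curve, for instance $(y^2-x^3)^2-4x^5y-x^7=0$, one has $\QZ(G^+)=\{1\}$ for all systems in all pencils.

{\rm ii)} For the weighted homogeneous curve $xy(y^2-x^3)=0$, no positive power of the Coxeter element of any pencil is quasi-central.
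\end{theorem}

\begin{proof}
i) The group $G$ is the group of the link $L\subset S^3$ of the curve. If $\QZ(G^+)\neq\{1\}$, then $G$ has a non-trivial center. By Burde and Murasugi \cite{BM}, a link with this property is either a union of fibers of a Seifert fibration of $S^3$, or an unknot together with at least two parallel meridians. The second case is excluded, since any two branches have positive linking number. In the first case $(S^3,L)$ is homeomorphic to the link of a curve $x^iy^j\prod_k(y^p-c_kx^q)=0$ with $i,j\in\{0,1\}$. Taking cones, we get the topological equivalence. The example is a branch with two Puiseux pairs, so its link is not a torus knot.

Conversely, topologically equivalent curves have the same characteristic exponents and intersection numbers of branches. These determine the braid $\beta$ of a generic pencil up to conjugacy (see \cite{BK,EN}). Since $G=\langle a_i\mid\beta(a_i)=a_i\rangle$, equivalent curves have the same monoids $G^+$ in generic pencils, and Theorem 2 applies.

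ii) The action of $\C^\times$ with weights $(2,3)$ on the complement is free, and $y^2/x^3$ identifies the quotient with $\C\setminus\{0,1\}$. So the center of $G$ is generated by the class of an orbit. The winding numbers of $x$ and $y$ along this class are $2$ and $3$. Their winding numbers along $C$ are the orders of $x$ and $y$ on the member of the pencil through the origin. This member is a smooth curve, so one of the two orders is $1$, and their ratio is not $2:3$. Hence no positive power of $C$ is central.
\end{proof}

\section{The groups of types $\Bvi$, $\Hii$ and $\Hiii$}

By \cite[Table 1]{SI}, the groups $G_{\Bvi}$ and $G_{\Hii}$ are generated by a Zariski-van Kampen system $(c,b,a)$ in the pencil of direction $z$. They are defined by $aca=bac$, $acaca=cacac$ and one more relation, namely
\[
aba=bab\quad\text{for }\Bvi,\qquad\qquad abab=baba\quad\text{for }\Hii.
\]
The first two relations are equivalent to
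\begin{equation}\label{five}
aca=bac,\qquad acb=cac.
\end{equation}
The exchange of $a$ and $b$ identifies the group and the monoids of type $\Hiii$ with those of type $\Bvi$ (\cite[\S4]{SI}), so we need not discuss $\Hiii$ separately. We shall use the orders of two complex reflection groups (\cite{C}):
\begin{equation}\label{orders}
|\langle a,b\mid a^5,\ aba=bab\rangle|=600,\qquad
|\langle a,c\mid a^3,\ acaca=cacac\rangle|=360.
\end{equation}

For $\Bvi$, define $\mu:G_{\Bvi}\to\SL$ by
\[
a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&0\\4&1\end{pmatrix},\qquad
c\mapsto\begin{pmatrix}4&1\\1&3\end{pmatrix}.
\]
The relations are checked by multiplication.

For $\Hii$, place five {\it tokens} on the positions $1,\dots,5$. Read words from left to right, and let the letters move the tokens by the cycles
\[
a=(3\,4\,5),\qquad b=(2\,3\,4),\qquad c=(1\,2\,3).
\]
For a word $g$, let $\pi(g)\in\Alt$ be the resulting permutation. Let $m_i(g)$ be the number of moves of the token starting at $i$, where a move by an inverse letter counts $-1$. The two sides of each defining relation give the same data:
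\[
\begin{array}{c|ccc}
 &aca,\ bac&acb,\ cac&abab,\ baba\\ \hline
\text{images of }1,\dots,5&2,4,5,3,1&3,4,2,5,1&1,2,3,4,5\\
m_1,\dots,m_5&1,2,2,2,2&2,2,2,1,2&0,3,3,3,3
\end{array}
\]
So $\rho=(m,\pi)$ is a homomorphism $G_{\Hii}\to\Z^5\rtimes\Alt$. Note that $\sum m_i=3l$.

Lift $\pi(a),\pi(b),\pi(c)$ to elements of order $3$ in the double cover $\SL$ of $\Alt$. Such lifts are unique, and \eqref{five} only says that $ac$ conjugates one generator to another. So the lifts satisfy \eqref{five}. Further, $\pi(ab)$ and $\pi(ba)$ are involutions, and a lift of an involution has square $-1$. We thus get a homomorphism $\tilde\pi:G_{\Hii}\to\SL$ with $\tilde\pi(abab)=-1$.

\begin{theorem}
{\rm i)} The map $(l,\mu):G_{\Bvi}\to\Z\times\SL$ is an isomorphism.

{\rm ii)} The map $(\rho,\tilde\pi)$ is injective on $G_{\Hii}$, and there is an exact sequence
\[
1\longrightarrow\Z^5\longrightarrow G_{\Hii}\longrightarrow\Z/3\Z\times\SL\longrightarrow1.
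\]
\end{theorem}

\begin{proof}
i) The map is surjective, since $\SL$ is perfect. By \cite[Theorem 1]{SI} we have $abb=bbc$ and $a^5=b^5=c^5$. So $a,b$ generate the group, and $a^5$ is central. By \eqref{orders}, the subgroup $\langle a^5\rangle$ has index at most $600$. It maps isomorphically onto $5\Z\times\{1\}$, which has index $600$. This proves i).

\smallskip
ii) Put $\delta=ac$ and $\Omega=acaca=\delta^2a$. Conjugation by $\Omega$ exchanges $a$ and $c$, which generate the group. So $\Omega^2=\delta^5$ is central. For $j\in\Z/5\Z$ put
\[
x_j=\delta^{-j}a\delta^j,\qquad E_j=x_j^3,\qquad t_j=E_{j+3}E_{j+1}.
\]
By \eqref{five}, we have $x_0=a$, $x_4=b$, $x_3=c$, and hence
\begin{equation}\label{dual}
x_jx_{j+3}=\delta\qquad\text{for all }j.
\end{equation}
We claim that the $E_j$ generate an abelian normal subgroup $A$.

Since $x_1=c^{-1}ac$, we have $t_0=c^2a^3c$, and
\[
t_0\,baba=c^2a^2\cdot cac\cdot aba=c^2a\,\Omega\,ba=\Omega\,a\cdot acb\cdot a=\Omega^2.
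\]
The element $baba=abab$ commutes with $a$ and $b$, and therefore so does $t_0$. Shifting indices, we see that $t_j$ commutes with $x_j$ and $x_{j-1}$. So $\phi(g):=a^{-1}ga$ fixes $t_0$ and $t_1$. Conjugation by $\Omega$ is an involution which sends $t_j$ to $\phi(t_{j+2})$. It sends $t_3$ to $t_0$ and $t_4$ to $t_1$, hence $t_0$ to $t_3$ and $t_1$ to $t_4$. That is,
\[
\phi(t_2)=t_3,\qquad\phi(t_3)=t_4.
\]
Put $T=E_0E_3E_1E_4E_2=E_0t_0t_1=t_2t_3E_2$. The middle expression gives $\phi(T)=T$. Since $\phi(E_2)=E_3$ by \eqref{dual}, the last one gives $\phi(T)=t_3t_4E_3=\delta^{-1}T\delta$. So $T$ is central. Shifting its indices by $2$, we get $T=E_2E_0E_3\cdot t_3$.

Now $E_2$ commutes with $t_2=E_0E_3$, and $E_3$ commutes with $t_4=E_2E_0$. So
\[
E_0E_3E_2=E_2E_0E_3=E_3E_2E_0.
\]
Hence $E_0$ commutes with this element, and therefore with $t_3$. Applying $\phi^{\pm1}$, we see that $E_0$ commutes with $t_2$ and $t_4$, so with all $t_j$. The elements $E_0,t_0,t_1,t_2,t_3$ generate $A$. Thus $E_0$ is central in $A$, and by shifting indices $A$ is abelian. These generators also show that $\phi(A)\subset A$, and $\phi^3$ is the identity on $A$. So $a$ and $\delta$ normalize $A$, and the claim is proved.

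Since $\pi(\delta)=(1\,2\,3\,4\,5)$, the vectors $m(E_j)$ are the cyclic shifts of $(0,0,3,3,3)$. They are linearly independent. So $A\simeq\Z^5$, and $\rho$ is injective on $A$. The map $(l\bmod3,\tilde\pi)$ is onto a group of order $360$ and kills $A$. By \eqref{orders}, its kernel is exactly $A$. Finally, an element in the kernel of $(\rho,\tilde\pi)$ has length $0$, so it lies in $A$ and is trivial.
\end{proof}

We can now describe the centers. The center of $G_{\Bvi}$ is generated by
\[
\theta=cab^{-1}=(1,-I)\qquad\text{and}\qquad\varepsilon=(0,-I).
\]
An element $g\in G_{\Hii}$ is central if and only if $\pi(g)=1$ and all $m_i(g)$ are equal. A token runs cyclically through the sets $\{3\},\{1,4\},\{2,5\}$, so this common value is a multiple $3k$ of $3$, and $l(g)=5k$. We call $\tilde\pi(g)=\pm1$ the {\it sign} of $g$, and write $g=[k,\pm]$. We have
\begin{equation}\label{four}
\begin{array}{ll}
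(ac)^5=[2,-],\qquad&(babac)^3=[3,-],\\[2pt]
(a^3c^2)^3=[3,+],&(a^2c^2)^5=[4,-].
\end{array}
\end{equation}
Indeed, $\pi(ac)$ and $\pi(a^2c^2)$ are $5$-cycles, and in the other two words each token moves nine times and returns. For the signs, note that $(ac)^5=\Omega^2$ with $\pi(\Omega)=(1\,4)(2\,5)$, that $\tilde\pi(a^2c^2)=\tilde\pi(ca)^{-1}$, and that $\tilde\pi(baba)=-1$. It follows that all $[k,\pm]$, $k\in\Z$, occur.

\begin{cor}
The groups $G_{\Bvi},G_{\Hii},G_{\Hiii}$ are virtually abelian, so their word and conjugacy problems are solvable. Each has center $\Z\times\Z/2\Z$. Hence they are not groups of fractions of any Gaussian monoid, and the complements of the three divisors are not aspherical.
\end{cor}
\begin{proof}
Gaussian groups (\cite{D1}) and fundamental groups of aspherical manifolds are torsion free.
\end{proof}

\section{Fundamental elements of the monoid $G_X^+$}

\begin{theorem}
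For $X=\Bvi$ and $\Hii$ one has $\QZ(G_X^+)=\F(G_X^+)\cup\{1\}$, and
\begin{align*}
\F(G^+_{\Bvi})&=\{\varepsilon\theta^k:k\ge5\}\cup\{\theta^k:k\ge9\},\\
\F(G^+_{\Hii})&=\{[2,-]\}\cup\{[k,\pm]:k\ge3\}.
\end{align*}
The first semigroup is minimally generated by the ten elements $\varepsilon\theta^5,\dots,\varepsilon\theta^{13}$ and $\theta^9$. The second is minimally generated by the four elements \eqref{four}.
\end{theorem}

\begin{proof}
Conjugation by a quasi-central element permutes $a,b,c$. Pass to the quotient $\Alt=\SL/\{\pm1\}$. There $ac$ has order $5$, while $ab$ and $bc$ do not. So the permutation fixes $b$. The centralizer of $b$ in $\Alt$ has odd order, so $a$ and $c$ are fixed too. Thus quasi-central elements are central. It remains to show that the listed elements are fundamental, and that $G_X^+$ contains no other central element except $1$. The assertions on generators then follow at once.

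\medskip
1) $\Bvi$: We have $\varepsilon\theta^5=a^5=b^5=c^5$, $\varepsilon\theta^{5+j}=(ca)^jb^{5-j}$ for $1\le j\le4$, and $\theta^9=ba^4c^4$. These are fundamental by the Fact in \S2, and so is $\varepsilon\theta^{10}=(ca)^5$, because $cac=acb$. If $\Delta$ is central and some positive word for it contains $b$, then $\theta\Delta\in G^+$, since we may replace $b$ by $ca$. Applying this to $\varepsilon\theta^{10}=(ca)^5=acb\cdot bac\cdot acb\cdot a$, we get words containing all three letters for $\varepsilon\theta^{11}$ and $\varepsilon\theta^{12}$. Replacing all three letters $b$, we get a word for $\varepsilon\theta^{13}$ which contains $aca=bac$. So these elements are fundamental as well. All listed elements are products of the ones found so far.

Next, $\theta^8\notin G^+$. Otherwise two positive words of length $4$ would have inverse matrices. Write $pqrs$ for the matrix with rows $(p,q)$ and $(r,s)$. The words of length $4$ give the following 42 matrices, sorted by trace.
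\[
\begin{array}{c|l}
0&0330\ \ 0410\ \ 1314\ \ 1424\ \ 2003\ \ 2013\ \ 2303\\
 &2403\ \ 3022\ \ 3032\ \ 3302\ \ 3402\ \ 4311\ \ 4421\\
1&0141\ \ 1220\ \ 2124\ \ 4122\\
2&0222\ \ 1011\ \ 1031\ \ 1201\ \ 1401\ \ 2220\ \ 3234\ \ 3444\ \ 4233\\
3&0223\ \ 1232\ \ 2231\ \ 3220\ \ 4034\ \ 4204\\
4&0144\ \ 0334\ \ 1123\ \ 1343\ \ 2132\ \ 2312\ \ 3121\ \ 3341\ \ 4140
\end{array}
\]
The inverse has rows $(s,-q)$ and $(-r,p)$, and it never occurs in the list.

Let $\Delta\in G^+$ be central with $1\le l(\Delta)\le7$. We claim that some positive word for $\Delta$ contains $b$. Any rotation of a word for $\Delta$ represents $\Delta$. So, by \eqref{five}, it suffices to consider cyclic words in $a,c$ which contain neither $aca$ nor $cac$. In length $\le7$ these are the words $a^ic^j$. The unipotent matrices $\mu(a),\mu(c)$ have different eigenlines, so $a^ic^j$ is central only if $5$ divides $i$ and $j$. Then $\Delta=b^5$, and the claim follows. Hence $\theta\Delta\in G^+$.

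Since $\theta^8\notin G^+$, this shows $\theta^k\notin G^+$ for $1\le k\le8$. By squaring, $\varepsilon\theta^k\notin G^+$ for $1\le k\le4$.

\medskip
2) $\Hii$: We saw in \S5 that $a$ commutes with $c^2a^3c$. Using $aca=bac$ and cancelling $ac$, we get $accaa=ccaab$. With \eqref{five}, this shows that each element of \eqref{four} has a positive word containing $b$. So these elements are fundamental, and they generate the listed set. It remains to exclude $[1,\pm]$ and $[2,+]=[1,\pm]^2$. This is done by the next lemma.
\end{proof}

\begin{lem}
The element $[2,+]$ does not belong to $G^+_{\Hii}$.
\end{lem}

\begin{proof}
Suppose that it does, and let $W$ be a positive word for it with as few letters $b$ as possible. We regard $W$ as a cyclic word of length $10$. By \eqref{five}, it contains neither $bac$ nor $acb$. Each token moves six times and {\it rests} four times. Reversing words and exchanging $a$ with $c$ defines an anti-automorphism of $G_{\Hii}$, the {\it mirror}; note that $bcbc=cbcb$ holds, by conjugation with $\delta$. The mirror fixes $(ac)^5=[2,-]$, so it fixes $[2,+]$.

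Call a word an {\it excursion} if the token starting at $3$ first comes back to $3$ at its last letter. The excursions are the words
\begin{equation}\label{exc}
x\,c^i\,b\,a^j\,y,\qquad c\,v\,c\,a^j\,y,
\end{equation}
and the mirrors of the latter. Here $x\in\{a,b\}$, $y\in\{b,c\}$, and $v$ is a word in $a,b$. Each rotation of $W$ is a product of two excursions. The eight excursions $e$ of length $3$ are listed in the table below.

\smallskip
{\it Case 1: $W$ contains none of them.} Then $ab$ is always followed by $a$, and $ba$ by $b$. So if $a$ and $b$ were adjacent, $W$ would be $(ab)^5$, which is not central. By the mirror argument, $b$ and $c$ are not adjacent either. Hence $W$ is a word in $a,c$ without $a^3$ or $c^3$. Up to rotation and conjugation by $\Omega$, it is one of
\[
\begin{array}{llll}
(ac)^5,&(a^2cac)^2,&a^2c^2(ac)^3,&(a^2c)^2(ac)^2,\\[2pt]
a^2cac^2(ac)^2,&ac(a^2c^2)^2,&(ac^2)^2a^2c^2,&ac^2a^2ca^2c^2.
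\end{array}
\]
The first two are conjugate to $\Omega^2$ and have sign $-1$. The other six have $\pi\ne1$.

\smallskip
{\it Case 2: $W=eu$, where $u$ is an excursion of length $7$.} Using the mirror, we may assume that $u$ has one of the forms \eqref{exc}. Let $p,q,r,s$ be the tokens which stand on $1,2,4,5$ at the beginning of $W$, and hence at its end. For a part of $W$ we record the numbers of rests of $p,q,r,s$ as four digits. The total must be $4444$.
\[
\begin{array}{c|c|ccc}
e&\text{order after }e&ea&eb&ec\\ \hline
aaa&pqrs&4400&4301&3311\\
bbb&pqrs&4103&4004&3014\\
ccc&pqrs&1133&1034&0044\\
baa&prsq&4031&4121&3122\\
abb&psqr&4121&4130&3230\\
abc&qpsr&3221&2231&2132\\
bbc&rpqs&3113&2114&2204\\
ccb&qrps&0233&0224&1124
\end{array}
\]
Reading backwards from the end of $W$, we find the rests in the possible tails.
\[
\begin{array}{l|ccccc}
j&0&1&2&3&4\\ \hline
c^{4-j}ba^jb&2006&3041&4301&5003&6011\\
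c^{4-j}ba^jc&0116&4211&0341&0413&1511\\
ca^jb&1102&2012&3111&4102&5012\\
ca^jc&0022&1112&1221&0322&1412
\end{array}
\]
For the first form of $u$, the total $4444$ occurs only for $ccba\cdot c^3bac$, $bbba\cdot c^2ba^2c$ and $baaa\cdot cba^3c$. Each of these contains $bac$ or $acb$ cyclically.

For the second form, $W=ec\cdot v\cdot ca^jy$, the tables prescribe the rests during $v$. Now $v$ can be found letter by letter. Indeed, if $(k_1,k_2,k_3,k_4)$ stand on $2,3,4,5$, then $a$ lets $k_1$ rest and yields $(k_1,k_4,k_2,k_3)$, while $b$ lets $k_4$ rest and yields $(k_3,k_1,k_2,k_4)$. The cases with non-negative rests are as follows.
\[
\begin{array}{llll|llll}
e&\text{tail}&\text{rests}&v&e&\text{tail}&\text{rests}&v\\ \hline
aaa&cb&0031&baaa&baa&ca^3c&1000&a\\
aaa&cc&1111&abab,\ baba&abb&cb&0112&babb\\
aaa&cac&0021&baa&abb&cac&0102&\text{none}\\
baa&cb&0220&bbaa&abc&cb&1210&aaba\\
baa&cc&1300&bbba&abc&cab&0300&aaa\\
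baa&cac&0210&bba&abc&cac&1200&aab\\
baa&ca^2c&0101&ba&&&&
\end{array}
\]
Only four of the resulting cyclic words avoid $acb$, namely
\[
a^3c\cdot abab\cdot c^2,\qquad(abbcb)^2,\qquad abc^2\cdot a^3\cdot cab,\qquad abc^2\cdot aab\cdot cac.
\]
The first and the third have sign $\tilde\pi(abab)=-1$. The second has sign $-1$, since $\pi(abbcb)$ is an involution. The fourth equals the third by \eqref{five}. This is a contradiction.
\end{proof}

\section{Failure of the cancellation condition}

The monoid $M_{\Bvi}$ of \cite[Theorem 1]{SI} is defined by the relations
\[
\begin{array}{l}
aba=bab,\ \ bcb=cbc,\ \ aca=bac,\ \ cab=bca,\ \ acb=cac,\ \ abb=bbc,\\
bcca=ccac,\ \ bbac=caab,\ \ cbbb=bbba,\ \ acbcb=bccca,\ \ accbb=bccba,\\
accaa=ccaac,\ \ caacc=aacca,\ \ acccc=bcccb,\ \ bbaac=cbaab,\\
caaab=abaac,\ \ a^5=b^5=c^5,\ \ ccbaac=accbaa.
\end{array}
\]
The monoid $M_{\Hii}$ is defined there by a longer finite list, which we shall not need.

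\begin{theorem}
{\rm i)} None of $M_{\Bvi},M_{\Hii},M_{\Hiii}$ is cancellative.

{\rm ii)} The monoids $G^+_{\Bvi}\simeq G^+_{\Hiii}$ have finite positive homogeneous presentations.

{\rm iii)} For the type $\Hii$, no Zariski-van Kampen system in the pencil of direction $z$ generates a finitely presented monoid.
\end{theorem}

Together with \cite[\S4 and Theorem 4]{SI}, this decides for all 17 types whether $M_X$ is cancellative and whether $G_X^+$ is finitely presented. We begin by listing the systems in iii).

\begin{lem}\label{orbit}
Up to conjugation, the underlying set of such a system is $\{a,c\}$ or $\{a,b,e\}$, where $e$ is one of $c$, $aca^{-1}$ and $ac^{-1}aca^{-1}$.
\end{lem}

\begin{proof}
Write $[u,v,w]$ for a triple up to simultaneous conjugation, and write $j$ for $x_j$. We start from $[c,b,a]=[3,4,0]$. The braid action is generated by $\sigma$ and $\tau^{-1}\sigma\tau$, where
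\[
\sigma[u,v,w]=[v,v^{-1}uv,w]=[v,u,vwv^{-1}],\qquad\tau[u,v,w]=[v,w,u].
\]
We may shift all indices, by conjugating with $\delta$. Put $S=[0,4,ax_1a^{-1}]$. By \eqref{dual} and $abab=baba$, the map $\sigma$ fixes $[4,4,1]$ and has the cycles
\begin{gather*}
[0,3,4]\to[3,1,4]\to[1,4,4]\to[4,2,4]\to[2,0,4],\\
[4,0,3]\to[0,4,2]\to[4,0,1]\to S.
\end{gather*}
The map $\tau$ has the cycles
\begin{gather*}
[0,3,4]\to[4,0,1]\to[4,0,3],\qquad[3,1,4]\to[2,0,4]\to[0,4,2],\\
[1,4,4]\to[4,4,1]\to[4,2,4].
\end{gather*}
In the last one we used $[4,1,4]=[3,0,3]=[0,3,0]=[4,2,4]$, where the middle equality is conjugation by $\Omega$. The map $\tau^{-1}\sigma:[u,v,w]\mapsto[w,v,v^{-1}uv]$ is an involution, and it sends $S$ to $[4,0,1]$. So $S=\tau^{-1}\sigma[4,0,1]=\tau^{-1}S$.

Thus these ten classes are closed under $\sigma$ and $\tau$, and they include $[3,4,0]=[4,0,1]$. Each is a rotation of $[0,3,0]$, $[0,3,4]$, $[0,4,2]$ or $S$. Finally, $x_2=aca^{-1}$ and $x_1=c^{-1}ac$.
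\end{proof}

\begin{proof}[Proof of Theorem 6]
iii) For each set of Lemma \ref{orbit} we shall give relations $U_k=V_k$, $k\ge0$, and single out two tokens. An occurrence of a letter in a word is {\it idle} if it moves neither of them. We shall check the following.

\smallskip
$(*)$ {\it Every positive word equal to $U_k$ in $G_{\Hii}$ has at least $3k-1$ idle occurrences, all of one and the same letter. This letter is different for $U_k$ and for $V_k$.}

\smallskip\noindent
This suffices. Indeed, a relation of length $<3k-1$, applied to such a word, leaves some idle occurrence untouched. That occurrence stays idle, since both sides of the relation give the same permutation. So the idle letter does not change, and $U_k=V_k$ does not follow from relations of length $<3k-1$.

\smallskip
{\it The sets $\{a,b,e\}$.} Put
\[
U_k=ba^{3k+1}ba=(ba^3b^{-1})^k\,baba,\qquad
V_k=ab^{3k+1}ab=(ab^3a^{-1})^k\,abab.
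\]
Both $ba^3b^{-1}$ and $ab^3a^{-1}$ lie in $A$ and have $m=(0,3,3,0,3)$. So they are equal, and $U_k=V_k$. Single out the tokens starting at $1$ and $4$. Both return to their places, and $m_1=0$, $m_4=3$.

The three possible elements $e$ act by the cycles
\[
1\xrightarrow{1}2\xrightarrow{1}3\xrightarrow{1}1,\qquad
1\xrightarrow{1}2\xrightarrow{0}5\xrightarrow{2}1,\qquad
1\xrightarrow{-1}3\xrightarrow{1}4\xrightarrow{3}1,
\]
where the labels are the $m_i(e)$, and the other $m_i(e)$ vanish. In each case a round trip from the position $1$ contributes positively to $m_1$. So a positive word for $U_k$ does not contain $e$, and the first token stays at $1$.

The second token follows the route $4,2,3,4$ or the route $4,5,3,4$, and exactly $3k+1$ occurrences are idle. On the first route they are letters $a$, while the token is at $2$. On the second they are letters $b$, while it is at $5$. The word $U_k$ takes the first route and $V_k$ the second. This proves $(*)$.

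\smallskip
{\it The set $\{a,c\}$.} Put
\[
U_k=ca\cdot c^{3k+1}\cdot accaa,\qquad V_k=accac\cdot a^{3k+1}\cdot ca.
\]
We have $U_0=\Omega\,caa=acc\,\Omega=V_0$. The conjugates $(ca)c^3(ca)^{-1}$ and $(accac)a^3(accac)^{-1}$ both have $m=(3,0,3,0,3)$. So $U_k=V_k$. Single out the tokens starting at $2$ and $4$.

The token from $4$ reaches $2$ in four moves, so its route is $4,5,3,1,2$. The token from $2$ reaches $4$ in five moves, so its route is $2,3,4,5,3,4$ or $2,3,1,2,3,4$. At most nine of the $3k+8$ occurrences are not idle. An idle $c$ needs both tokens in $\{4,5\}$, and an idle $a$ needs both in $\{1,2\}$. If both letters occurred idle, the route of the token from $4$ would force $c$ to come first. But the other token never visits $\{1,2\}$ after $\{4,5\}$. The idle letter is $c$ in $U_k$ and $a$ in $V_k$. This proves $(*)$, and hence iii).

\medskip
i) Each $M_X$ has a fundamental element (\cite[Theorem 3]{SI}). So if $M_X$ were cancellative, it would map isomorphically onto $G_X^+$. For $\Hii$ this contradicts iii). For $\Bvi$, Theorem 4 gives
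\[
a^4c=ba^3b
\]
in the group, since both sides have length $5$ and matrix $3313$. No side of a defining relation of $M_{\Bvi}$ is a subword of $a^4c$. So the two words are different in $M_{\Bvi}$.

\medskip
ii) Let $S_k\subset\SL$ be the set of matrices of positive words of length $k$. Since $\mu(a)^5=1$, the sets $S_{5k}$ increase, and they stabilize to a subgroup $H$. All three generators have order $5$. So they normalize $H$, and they are congruent to each other modulo $H$. As $\SL$ is perfect, $H=\SL$. Hence there is $N$ with $S_k=\SL$ for all $k\ge N$.

Now let $xU=Vy$ hold in $G_{\Bvi}$, where $x,y$ are letters and the words are positive of length $k\ge N+2$. There is a positive word $W$ of length $k-2$ such that $xWy$ is the same element. So the relation follows from the shorter relations $U=Wy$ and $xW=V$. By induction, the relations of length $\le N+1$ present $G^+_{\Bvi}$.
\end{proof}

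In \cite[\S7]{SI} an element $\Delta$ is called {\it weakly cancellative} if $\Delta=UV=UW$ implies $V=W$, and likewise on the other side. It is conjectured there that $M$ is cancellative as soon as a central fundamental power of $C$ is weakly cancellative. As a criterion for a list of relations to be sufficient, this fails.

\begin{cor}
For every $k\ge1$ there is a finite positive homogeneous presentation of $G_{\Hii}$ on $a,b,c$ whose monoid is not cancellative, although $C^{5k}$ is central, fundamental and weakly cancellative in it.
\end{cor}

\begin{proof}
The permutation $\pi(C)$ is a $5$-cycle, so $C^{5k}$ is central and fundamental in $G^+_{\Hii}$. Take all relations of length $\le15k$ which hold in $G^+_{\Hii}$. The resulting monoid $M$ agrees with $G^+_{\Hii}$ up to length $15k$, so $C^{5k}$ has the stated properties in $M$. If $M$ were cancellative, it would be isomorphic to $G^+_{\Hii}$, contrary to Theorem 6 iii).
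\end{proof}

\end{document}
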